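\documentclass[12pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Statement}{Statement}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\ZZ{\mathbb Z}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Arg{\operatorname{Arg}}
\let\eps\varepsilon
\let\myo\overline

\begin{document}

\title{\bf Dual Hermite--Pad\'e forms and the accuracy barrier for multilevel difference schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A difference scheme with $k+1$ time levels for the advection equation is a Hermite--Pad\'e form of type~I for the functions $1,z^\mu,\dots,z^{k\mu}$, where $\mu$ is the Courant number. Jeltsch and Smit conjectured that the order~$p$ of a stable scheme is at most $2\min\{R,S\}$, where $R$ and $S$ are the numbers of stencil points on the two sides of the characteristic. We prove this conjecture for all three-level schemes, explicit or implicit, and all Courant numbers. For an arbitrary number of levels we prove it up to a term of lower order: $p\le 2R_*+O(\sqrt{R_*\log R_*})$, where $R_*=\min\{R,S\}$. The branches of the characteristic function enter the proofs only as an unordered collection, and the scheme is paired with an explicit form of type~II.
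\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\label{s1}

Let $k$ be a natural number. Consider the equation $u_t=vu_x$ on a uniform grid with Courant number $\mu=v\Delta t/\Delta x\in\mathbb R$. A \textit{difference scheme with $k+1$ time levels} is a relation
\begin{equation}
\label{scheme}
\sum_{l=0}^k\ \sum_{j=-r_l}^{s_l}a_{lj}\,U^{n-l}_{m+j}=0
\end{equation}
for a grid function~$U$. The coefficients $a_{lj}$ may be complex, the integers $r_l,s_l$ may have any sign, and rows with $l\ge1$ may be empty. We put
\begin{equation*}
a_l(z):=\sum_j a_{lj}z^j,\qquad \Phi(z,w):=\sum_{l=0}^k a_l(z)w^{k-l}.
\end{equation*}
The scheme has \textit{order}~$p$ if the function
\begin{equation}
\label{E}
E(\zeta):=\sum_{l,j}a_{lj}e^{(j-l\mu)\zeta}
\end{equation}
has a zero of multiplicity $p+1$ at the origin. Equivalently, $\Phi(z,z^\mu)$ has a zero of this multiplicity at $z=1$. Thus $\Phi$ is a Hermite--Pad\'e form of type~I, not necessarily of maximal order of contact, and $E$ is its remainder. If $E\equiv0$, the scheme is called \textit{exact}. Whenever we speak of the order, we assume that the scheme is not exact.

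We use the following standard conditions.
\begin{itemize}
\item[(N)] The function $a_0$ has no zeros on the circle $|z|=1$, and its winding number along this circle is zero.
\item[(V)] For $|z|=1$, all roots of $\Phi(z,\cdot)$ satisfy $|w|\le1$.
\item[(S)] The number $w=1$ is not a multiple root of $\Phi(1,\cdot)$.
\end{itemize}
Condition (N) is the normalization which makes $U^n_m$ the value being updated. It is automatic for explicit schemes, where $a_0\equiv1$. Condition (V) is von Neumann's condition. We call a scheme \textit{stable} if it satisfies (N), (V) and~(S). The usual definition is stronger, since it requires all roots of modulus one to be simple.

The characteristic through the updated point meets the row $l$ at $j=l\mu$. We set
\begin{equation}
\label{RS}
R:=\sum_{l=0}^k\#\{j\in\ZZ:-r_l\le j<l\mu\},\qquad
S:=\sum_{l=0}^k\#\{j\in\ZZ:l\mu<j\le s_l\}.
\end{equation}
These are the numbers of stencil points to the left and to the right of the characteristic.

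\begin{Remark}
\label{r1}
If a row stops short of the characteristic, then \eqref{RS} also counts the grid points between the row and the characteristic. This does not happen if $-r_l-1\le l\mu\le s_l+1$ for all~$l$. For three-level schemes with $|\mu|\le1$ and an increasing stencil ($0\le r_0\le r_1\le r_2$, $0\le s_0\le s_1\le s_2$), it happens only when $R=0$ or $S=0$, and so it does not affect $\min\{R,S\}$.
\end{Remark}

The condition of Courant, Friedrichs and Lewy~\cite{CFL} says that a stable scheme of positive order has points on both sides of the characteristic. Jeltsch and Smit conjectured in 1985 its quantitative form (see \cite{JS,JRS}): every stable scheme satisfies
\begin{equation}
\label{conj}
p\le 2\min\{R,S\}.
\end{equation}
For two-level schemes this inequality is known from the work of Iserles and Strang~\cite{IS} and of Jeltsch and Smit~\cite{JS}. Multilevel schemes with small Courant numbers were considered in~\cite{SI}. Jeltsch, Renaut and Smit~\cite{JRS} proved \eqref{conj} for a class of three-level schemes of maximal accuracy. Their proof for the remaining three-level schemes depends on a further conjecture about the geometry of the order star. As far as we know, the three-level case has remained open since then.

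These works use order stars \cite{WHN,IN}. For $k\ge2$ the order star lies on the Riemann surface of the algebraic function $w(z)$ defined by $\Phi(z,w)=0$. This surface may have any genus, and the difficulty is to follow the components of the star as they pass from sheet to sheet.

In the present paper we prove \eqref{conj} for all three-level schemes. For schemes with more levels we prove it up to an error of lower order. The exact inequality for $k\ge3$ is not established here.

Our approach has features in common with Komlov's treatment of the Hermite--Pad\'e $m$-system~\cite{Ko}, which continues the work of Nuttall~\cite{Nut}. In~\cite{Ko} single sheets are replaced by unordered collections of sheets. The polynomials of types II and~I become the two ends of one system, and a polynomial is written as a sum, over the sheets, of a remainder multiplied by a dual function. One sheet dominates this sum, and the zeros are counted by the argument principle. Similarly, we never separate the roots of $\Phi(z,\cdot)$ on their Riemann surface. Instead, we sum the remainder against an explicit dual function over the sheets of $\log z$. For $k=2$ the result is a function in the unit disc whose boundary values are symmetric in the two roots and avoid a ray. No theorem of~\cite{Ko} is used directly, because our surface has infinitely many sheets and we need an exact, not an asymptotic, count.

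Three other ingredients are classical. The duality between forms of types I and II is due to Mahler~\cite{Ma}. Lemma~\ref{Grace} below is the quadratic case of Grace's apolarity theorem~\cite{Gr}. The way we extract coefficients in \S\,\ref{s5.3} is that of the dual functionals of de Boor and Fix~\cite{dBF}.

The main theorems are stated in \S\,\ref{s2}, and their consequences for the choice of a stencil in \S\,\ref{s3}. In \S\,\ref{s4} we construct the dual function and the sum over the sheets. The theorems are proved in \S\,\ref{s5}. In \S\,\ref{s6} we discuss condition~(S), the sharpness of the results, and the restriction to three levels.

\section{Statements of the main results}
\label{s2}

In both theorems $\mu$ is an arbitrary real number, and $R$, $S$ are given by~\eqref{RS}. The stencil need not be convex, and the order need not be the largest possible for it.

\begin{theorem}
\label{t1}
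Every stable three-level scheme $(k=2)$ of order $p$ satisfies
\begin{equation*}
p\le 2\min\{R,S\}.
\end{equation*}
\end{theorem}

\begin{theorem}
\label{t2}
For each $k$ and $\mu$ there is a constant $C=C(k,\mu)$ with the following property. If a scheme with $k+1$ levels satisfies {\rm(N)} and {\rm(V)} and has order~$p$, then
\begin{equation*}
p\le 2R_*+C\sqrt{(R_*+2)\log (R_*+2)},\qquad R_*:=\min\{R,S\}.
\end{equation*}
\end{theorem}

The substitution $j\mapsto-j$, $\mu\mapsto-\mu$ preserves the order and conditions (N), (V), (S), and it interchanges $R$ and~$S$. So it suffices to prove the two bounds with $R$ in place of $\min\{R,S\}$.

\section{Consequences for the choice of a stencil}
\label{s3}

Evaluating \eqref{RS}, we obtain the following from Theorem~\ref{t1}.

\begin{Corollary}
\label{c1}
Consider a stable three-level scheme of order $p$ with $r_l,s_l\ge0$, and put $r:=r_0+r_1+r_2$, $s:=s_0+s_1+s_2$.

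$1)$ If $0<\mu<1/2$, then $p\le2\min\{r+2,\,s\}$.

$2)$ If $1/2<\mu<1$ and $s_2\ge1$, then $p\le2\min\{r+3,\,s-1\}$.
\end{Corollary}

In particular, a family of three-level schemes of order $2s$ on a fixed stencil with $s_2\ge1$ cannot be stable at any $\mu\in(1/2,1)$.

Now suppose that $l\mu\notin\ZZ$ for $1\le l\le k$, that $r_0,s_0\ge0$, and that no row stops short of the characteristic. Then the stencil consists of $R+S+1$ points, and the exponents in \eqref{E} are distinct. By Vandermonde's determinant, the largest order possible on this stencil is $p=R+S-1$. Our theorems show that such a scheme can be stable only if its stencil is balanced.

\begin{Corollary}
\label{c2}
Under these assumptions, let the scheme of order $p=R+S-1$ be stable. If $k=2$, then $|R-S|\le1$. For any fixed $k$ and $\mu$, we have $|R-S|=O(\sqrt{p\log p})$ as $p\to\infty$.
\end{Corollary}

\section{The dual function and the sum of the remainder over the sheets}
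\label{s4}

From now on the scheme satisfies (N) and~(V). We denote the open unit disc by~$\DD$. For a real-valued, real-analytic, $2\pi$-periodic function $\tau=\sum\widehat\tau_je^{ij\theta}$, we put
\begin{equation*}
h_\tau(z):=\exp\Bigl(i\widehat\tau_0+2i\sum_{j>0}\widehat\tau_jz^j\Bigr).
\end{equation*}
This function is holomorphic and has no zeros in a neighbourhood of $\myo\DD$, and $\arg h_\tau(e^{i\theta})=\tau(\theta)$.

By (N) we can take $\tau=-\arg a_0(e^{i\theta})$. We denote the resulting function by $h$ and normalize the remainder as follows:
\begin{equation*}
F_l(\zeta):=h(e^\zeta)a_l(e^\zeta)e^{-l\mu\zeta},\qquad F:=\sum_{l=0}^kF_l=h(e^\zeta)E(\zeta).
\end{equation*}
Then $F_0>0$ on the imaginary axis, and $F$ has the same zero at the origin as~$E$. Put
\begin{equation*}
\Lambda:=\{j-l\mu:\ 0\le l\le k,\ j\in\ZZ,\ j\ge-r_l\}.
\end{equation*}
We have $\Lambda+1\subset\Lambda$, and $\Lambda$ has at most $R$ negative elements. Moreover,
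\begin{equation}
\label{Fser}
F(\zeta)=\sum_{\lambda\in\Lambda}b_\lambda e^{\lambda\zeta},
\end{equation}
where the coefficients $b_\lambda$ decay exponentially. With $\xi:=e^{2\pi i\mu}$, we have
\begin{equation}
\label{mon}
F_l(\zeta+2\pi i)=\xi^{-l}F_l(\zeta).
\end{equation}
For real $\theta$, let $\{\varphi_1,\dots,\varphi_k\}$ be the unordered collection of the roots of $\Phi(e^{i\theta},\cdot)$, each multiplied by $e^{-i\mu\theta}$. By~(V),
\begin{equation}
\label{prod}
\sum_{l=0}^kF_l(i\theta)x^l=F_0(i\theta)\prod_{j=1}^k(1-x\varphi_j),\qquad |\varphi_j|\le1.
\end{equation}

Next we define the dual function. Given a finite set $N\subset[0,\infty)$ and $\eps\in\{0,1\}$, put
\begin{equation}
\label{P}
\begin{gathered}
P(\nu):=\nu^\eps\prod_{x\in N}(x^2-\nu^2),\qquad \rho(y):=y^\eps\prod_{x\in N}(x^2+y^2),\\
\omega(\theta):=\int_0^\infty\rho(y)e^{-y\theta}\,dy,\qquad \theta>0.
\end{gathered}
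\end{equation}
The function $\omega$ is a polynomial in $1/\theta$ with nonnegative coefficients and no constant term. Its degree is $\deg\omega=2|N|+1+\eps$. It is odd for $\eps=0$ and even for $\eps=1$. We use this polynomial to define $\omega$ on $\CC\setminus\{0\}$, and put $W(\zeta):=\omega(-i\zeta)$. Termwise integration gives
\begin{equation}
\label{Lap}
\int_0^\infty P(\nu)e^{\nu\zeta}\,d\nu=i^{1+\eps}W(\zeta),\qquad \Re\zeta<0.
\end{equation}

The points of the Riemann surface of $\log z$ over $z=e^\zeta$ are $\zeta_n:=\zeta+2\pi in$, $n\in\ZZ$. All sums over $n\in\ZZ$ are understood as limits of symmetric partial sums. For $|a|=1$, the series $\sum_na^nW(\zeta_n)$ converges locally uniformly once the terms having a pole are omitted. Indeed, only the term $1/\zeta$ of $W$ needs attention. For it one uses Dirichlet's test if $a\ne1$, and pairs $n$ with $-n$ if $a=1$.

\begin{Proposition}
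\label{trace}
Let $\lambda_0\in\mathbb R$. Suppose that $P(\lambda_0-\lambda)=0$ for all $\lambda\in\Lambda$ with $\lambda\le\lambda_0$, and that $F(\zeta)=O(\zeta^{\deg\omega})$ at the origin. Then the function
\begin{equation}
\label{A}
A(e^\zeta):=\sum_{n\in\ZZ}W(\zeta_n)e^{-\lambda_0\zeta_n}F(\zeta_n)
\end{equation}
extends holomorphically to a neighbourhood of $\myo\DD$, and $A(0)=0$.
\end{Proposition}

\begin{proof}
By \eqref{mon}, the series is a combination of $k+1$ series of the type just considered. Its sum is $2\pi i$-periodic, and the singularity of $WF$ at the origin is removable. So $A$ is holomorphic in a neighbourhood of $\myo\DD$ punctured at~$0$.

For real $\lambda$ and $\Re\zeta<0$, formula \eqref{Lap} and Poisson summation give
\begin{equation*}
i^{1+\eps}\sum_{n\in\ZZ}W(\zeta_n)e^{\lambda\zeta_n}=\sideset{}{'}\sum_{j\in\ZZ,\ j\ge\lambda}P(j-\lambda)e^{j\zeta},
\end{equation*}
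where the prime means that a term with $j=\lambda$ is halved. Hence the Laurent coefficient of $z^j$ in $i^{1+\eps}A(z)$ is
\begin{equation*}
\sideset{}{'}\sum_{\lambda\in\Lambda,\ \lambda\le j+\lambda_0}b_\lambda P\bigl(\lambda_0-(\lambda-j)\bigr).
\end{equation*}
If $j\le0$, then in each term $\lambda-j\in\Lambda$ and $\lambda-j\le\lambda_0$. So all these terms vanish.
\end{proof}

Now let $k=2$, put $\iota:=(-1)^\eps$, and suppose that $e^{-2\pi i(\lambda_0+\mu)}=\iota$. By \eqref{mon}, for $\theta\notin2\pi\ZZ$ we have
\begin{equation}
\label{pair}
A(e^{i\theta})=e^{-i\lambda_0\theta}\bigl(F_0Q+F_1Q_0+F_2\myo Q\bigr),
\end{equation}
where the $F_l$ are evaluated at $i\theta$ and
\begin{equation*}
Q(\theta):=\sum_{n\in\ZZ}(\iota\xi)^n\omega(\theta+2\pi n),\qquad
Q_0(\theta):=\sum_{n\in\ZZ}\iota^n\omega(\theta+2\pi n).
\end{equation*}

\begin{Remark}
By the summation formula above, each of $Q$, $Q_0$, $\myo Q$ is a rational function of $z=e^{i\theta}$ multiplied by a power of~$z$. All three have the same principal part at $\theta=0$, which comes from the sheet $n=0$. So they give simultaneous rational approximations to $z^\mu$ and $z^{2\mu}$, and \eqref{pair} pairs a form of type~I with a form of type~II.
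\end{Remark}

\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}
\label{s5}

\subsection{Auxiliary results}
\label{s5.1}

\begin{Lemma}
\label{Grace}
Let $0\le c<1$ and $|\psi_1|,|\psi_2|\le1$, and put $D:=1-c(\psi_1+\psi_2)+\psi_1\psi_2$. Then the roots $\gamma_1,\gamma_2$ of the polynomial $x^2-c(\psi_1+\psi_2)x+\psi_1\psi_2$ lie in $\myo\DD$. Hence $D=(1-\gamma_1)(1-\gamma_2)$ is not a negative real number. If $D=0$, then $|\psi_1|=|\psi_2|=1$ and $\psi_1\psi_2\ne1$.
\end{Lemma}

\begin{proof}
Suppose that $1-c(u+v)+uv=0$. Then $1-cu=v(c-u)$, and therefore
\begin{equation*}
(1-c^2)(1-|u|^2)=|1-cu|^2-|c-u|^2=(|v|^2-1)|c-u|^2.
\end{equation*}
So $|u|<1$ implies $|v|>1$, and the same holds with $u$ and $v$ interchanged. Taking $u=\psi_1/x$ and $v=\psi_2/x$, we see that there is no root with $|x|>1$. Each factor $1-\gamma_j$ is either zero or has positive real part, so $D$ is not negative. If $D=0$, then taking $x=1$ gives $|\psi_1|=|\psi_2|=1$. Moreover, in this case $|1+\psi_1\psi_2|\le2c<2$.
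\end{proof}

\begin{Lemma}
\label{slit}
Let $B$ be holomorphic in a neighbourhood of $\myo\DD$ and take no negative real values on $\partial\DD$. Then it takes none in~$\DD$. If in addition $B(0)=0$, then $B\equiv0$.
\end{Lemma}

\begin{proof}
The winding number of the curve $B(\partial\DD)$ about a point of $(-\infty,0)$ does not depend on that point, and so it is zero. The first assertion now follows from the argument principle, and the second from the open mapping theorem.
\end{proof}

The next lemma is the property of the dual form which makes Lemma~\ref{Grace} applicable.

\begin{Lemma}
\label{QQ}
If $\mu\notin\ZZ$, then $\Re Q(\theta)>Q_0(\theta)\ge0$ for $0<\theta\le\pi$.
\end{Lemma}

\begin{proof}
We have $\omega(-\theta)=-\iota\,\omega(\theta)$. Put $q:=e^{-2\pi y}$. Grouping the terms $n$ and $-n-1$ and using \eqref{P}, we find
\begin{equation*}
Q_0(\theta)=\int_0^\infty\frac{e^{-y\theta}-e^{-y(2\pi-\theta)}}{1-\iota q}\,\rho(y)\,dy\ge0.
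\end{equation*}
Grouping the terms $n$ and $-n$, we find
\begin{align*}
\Re Q-Q_0&=\sum_{n\ge1}\iota^n(\Re\xi^n-1)\bigl(\omega(2\pi n+\theta)-\iota\,\omega(2\pi n-\theta)\bigr)\\
&=\int_0^\infty\bigl(e^{y\theta}-\iota e^{-y\theta}\bigr)\,
\iota\Bigl(\frac1{1-\iota q}-\Re\frac1{1-\iota q\xi}\Bigr)\rho(y)\,dy.
\end{align*}
Summation under the integral sign is justified by absolute convergence. Indeed, at $y=0$ the difference of exponentials vanishes if $\eps=0$, and $\rho$ vanishes if $\eps=1$. The map $u\mapsto1/(1-u)$ takes the circle $|u|=q$ to the circle with diameter $[1/(1+q),\,1/(1-q)]$. Since $\xi\ne1$, the last integrand is positive for both values of~$\iota$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
\label{s5.2}

Throughout this subsection we assume that $k=2$, that the scheme is stable, and that
\begin{equation}
\label{contra}
F(\zeta)=O(\zeta^{2R+2})\quad\text{as }\zeta\to0.
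\end{equation}
We must show that this is possible only for an exact scheme. Since $F(0)=0$, at $\theta=0$ we have $\{\varphi_1,\varphi_2\}=\{1,\varphi\}$. Here $|\varphi|\le1$, and $\varphi\ne1$ by~(S). Thus $\Re(1-\varphi)>0$. We distinguish three cases according to the fractional part $\{\mu\}$.

\begin{Statement}
\label{st1}
If $\mu\in\ZZ$, then $F\equiv0$.
\end{Statement}

\begin{proof}
In this case $F$ is a function of $z=e^\zeta$ with a pole of order at most $R$ at $z=0$. By \eqref{contra}, the function
\begin{equation*}
B(z):=F\cdot\Bigl(\frac{-z}{(1-z)^2}\Bigr)^{R+1}
\end{equation*}
is holomorphic in a neighbourhood of $\myo\DD$, and $B(0)=0$. On $\partial\DD\setminus\{1\}$ it is a positive multiple of $(1-\varphi_1)(1-\varphi_2)$, and so it is not negative. Near $z=1$ one factor is close to $1-\varphi$. Hence the argument of the product stays away from $\pm\pi$, and $B(1)$ is not negative either. By Lemma~\ref{slit}, $B\equiv0$.
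\end{proof}

Now let $\mu\notin\ZZ$. We choose the data in \eqref{P} and \eqref{A} as follows:
\begin{align*}
&\text{if }0<\{\mu\}<\tfrac12:&&\eps=0,\quad\lambda_0=-\{\mu\},&&N=\{\lambda_0-\lambda:\lambda\in\Lambda,\ \lambda\le\lambda_0\};\\
&\text{if }\tfrac12\le\{\mu\}<1:&&\eps=1,\quad\lambda_0=\tfrac12-\{\mu\},&&N=\{\lambda_0-\lambda:\lambda\in\Lambda,\ \lambda<\lambda_0\}.
\end{align*}
In both cases only negative elements of $\Lambda$ are involved, so $|N|\le R$ and $\deg\omega\le2R+1+\eps$. Also $e^{-2\pi i(\lambda_0+\mu)}=\iota$. Thus Proposition~\ref{trace} and formula \eqref{pair} apply.

We have $Q(-\theta)=-\iota\,\myo{Q(\theta)}$ and $Q_0(-\theta)=-\iota\,Q_0(\theta)$. Put $\kappa:=1$ for $\theta>0$ and $\kappa:=-\iota$ for $\theta<0$. By Lemma~\ref{QQ}, for $0<|\theta|\le\pi$ we can write
\begin{equation*}
Q=\kappa|Q|e^{i\beta},\qquad Q_0=\kappa|Q|c,\qquad |\beta|<\pi/2,\quad 0\le c<1,
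\end{equation*}
where $\beta$ is odd. The ratios $Q/\omega$ and $Q_0/\omega$ are analytic at $\theta=0$ and equal $1$ there. So $\beta$ is real-analytic at the origin, $\beta(0)=0$, and $c\to1$ as $\theta\to0$. By \eqref{prod} and \eqref{pair},
\begin{equation}
\label{AD}
\begin{gathered}
A(e^{i\theta})=\kappa F_0|Q|\,e^{i(\beta-\lambda_0\theta)}D,\\
D=1-c(\psi_1+\psi_2)+\psi_1\psi_2,\qquad\psi_j:=e^{-i\beta}\varphi_j.
\end{gathered}
\end{equation}

The function $e^{-i\lambda_0\theta}Q(\theta)$ is $2\pi$-periodic. Comparing its values at $\pm\pi$, we get $e^{2i(\beta(\pi)-\lambda_0\pi)}=-\iota$. Since $|\beta|<\pi/2$ and $-1/2<\lambda_0\le0$, it follows that $\beta(\pi)-\lambda_0\pi$ equals $\pi/2$ if $\eps=0$, and equals $0$ if $\eps=1$. Therefore the function
\begin{equation*}
\tau(\theta):=\beta(\theta)-\lambda_0\theta-(1-\eps)\theta/2
\end{equation*}
vanishes at $0$ and at $\pm\pi$. Away from the origin it is an argument of the nonvanishing real-analytic periodic function
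\begin{equation*}
e^{-i\lambda_0\theta}Q(\theta)\bigl(e^{-i\theta/2}\sin(\theta/2)\bigr)^{1-\eps}.
\end{equation*}
So $\tau$ extends to a real-analytic $2\pi$-periodic function, and $h_\tau(1)>0$.

\begin{Statement}
\label{st2}
The case $0<\{\mu\}<1/2$ is impossible.
\end{Statement}

\begin{proof}
Since $A(0)=0$, the function
\begin{equation*}
B(z):=\frac{(z-1)A(z)}{iz\,h_\tau(z)}
\end{equation*}
is holomorphic in a neighbourhood of $\myo\DD$. On the circle we have $(z-1)/(iz)=2e^{-i\theta/2}\sin(\theta/2)$. So, by \eqref{AD}, $B$ is a positive multiple of $D$ on $\partial\DD\setminus\{1\}$. Also $B(1)=0$. By Lemmas~\ref{Grace} and~\ref{slit}, $B$ takes no negative values in~$\DD$.

Let us compute $B'(1)=A(1)/(ih_\tau(1))$. Since $\deg\omega\le2R+1$, the term $n=0$ of \eqref{A} vanishes at $\zeta=0$. By \eqref{mon} and \eqref{prod},
\begin{equation*}
e^{-2\pi in\lambda_0}F(2\pi in)=F_0(0)\bigl(\xi^n-1-\varphi+\varphi\xi^{-n}\bigr).
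\end{equation*}
As $\omega$ is odd, we obtain
\begin{align*}
A(1)&=2i(1-\varphi)F_0(0)\sum_{n\ge1}\omega(2\pi n)\sin2\pi n\mu\\
&=2i(1-\varphi)F_0(0)\int_0^\infty\frac{q\sin2\pi\mu}{|1-q\xi|^2}\,\rho(y)\,dy,\qquad q=e^{-2\pi y}.
\end{align*}
Here we used dominated convergence: the partial sums of $\sum q^n\xi^n$ are bounded by a constant multiple of~$q$. Since $\sin2\pi\mu>0$, the number $B'(1)$ is a positive multiple of $1-\varphi$, and so $\Re B'(1)>0$. For small $\delta>0$, the equation $B(z)=-\delta$ therefore has a solution $z=1-\delta/B'(1)+O(\delta^2)$ lying in~$\DD$. This is a contradiction.
\end{proof}

\begin{Statement}
\label{st3}
If $1/2\le\{\mu\}<1$, then $F\equiv0$.
\end{Statement}

\begin{proof}
Put $B:=A/h_\tau$. By \eqref{AD}, $B$ is a positive multiple of $D$ on $\partial\DD\setminus\{1\}$. As $\theta\to0$, the polynomial in Lemma~\ref{Grace} tends to $(x-1)(x-\varphi)$. Hence the argument of $D$, where it is defined, stays away from $\pm\pi$, and $B(1)$ is not negative. Since $B(0)=0$, Lemmas~\ref{Grace} and~\ref{slit} give $B\equiv0$.

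Thus $D=0$ for all $\theta\ne0$. By Lemma~\ref{Grace}, $|\varphi_1|=|\varphi_2|=1$ and $\psi_1\psi_2\ne1$. The same holds at $\theta=0$, where $\psi_1\psi_2=\varphi$. By \eqref{mon}, the real-analytic function
\begin{equation*}
\chi(\theta):=e^{-2i\lambda_0\theta}\,\frac{F_2(i\theta)}{F_0(i\theta)}
=e^{-2i\lambda_0\theta}\varphi_1\varphi_2=e^{2i\tau}\psi_1\psi_2
\end{equation*}
is $2\pi$-periodic. It is unimodular, and its winding number is zero because $\psi_1\psi_2$ omits the value~$1$. So $\chi=\myo{h_1}/h_1$ on the circle, where $h_1:=h_{-(\arg\chi)/2}$.

Since $|\varphi_j|=1$, formula \eqref{prod} gives $\myo{F(i\theta)}=F(i\theta)/(\varphi_1\varphi_2)$. It follows that the function
\begin{equation*}
h_1(e^{i\theta})\,e^{-i\lambda_0\theta}F(i\theta)
\end{equation*}
is real-valued. It is an absolutely convergent exponential series with frequencies in $\Lambda-\lambda_0$, and at most $R$ of these are negative. The frequencies of a real-valued series are symmetric about zero, so the series has at most $2R+1$ terms. By Vandermonde's determinant, such a sum can have a zero of multiplicity $2R+2$ only if it vanishes identically. So \eqref{contra} gives $F\equiv0$.
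\end{proof}

Statements~\ref{st1}--\ref{st3} show that a stable three-level scheme which is not exact has $p+1<2R+2$. Theorem~\ref{t1} is proved.

\subsection{Proof of Theorem~\ref{t2}}
\label{s5.3}

Now $k$ is arbitrary, $F\not\equiv0$, and (S) is not assumed. The letter $C$ denotes constants depending only on $k$ and~$\mu$. Put
\begin{equation*}
\sigma:=\Bigl\lfloor\frac{p-2R-k-1}{2(k+1)}\Bigr\rfloor.
\end{equation*}
We must bound $\sigma$, and we may assume that $\sigma\ge2$.

Enlarge $\Lambda$ by adding all nonnegative numbers of the form $j-l\mu$ with $j\in\ZZ$, $0\le l\le k$. In \eqref{P} take
\begin{equation*}
\eps=1,\qquad N=\{\sigma-\lambda:\lambda\in\Lambda,\ \lambda<\sigma\},\qquad M:=|N|.
\end{equation*}
Then
\begin{equation}
\label{M}
\sigma\le M\le R+(k+1)\sigma,\qquad p+1\ge2M+2+k.
\end{equation}
The set $N$ is a union of at most $k+1$ progressions $\{\alpha,\alpha+1,\dots,\alpha+n_\alpha-1\}$. Their initial points $\alpha\in(0,1]$ are distinct and depend only on $k$ and~$\mu$. In particular, $\max N\le M$, and distinct points of $N\cup(-N)\cup\{0\}$ are at distance at least $1/C$ from each other.

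We study the product $G:=FW$ without summing it over the sheets. Put
\begin{equation*}
\|G\|_\delta:=\sup_{\Re\zeta=-\delta}|G(\zeta)|,\qquad \eta:=\frac1{12M^3}.
\end{equation*}
For $\delta>0$ these norms are finite and positive. We shall show that the zeros of $P$ force $\|G\|_\delta$ to decrease rapidly with~$\delta$, whereas (V) prevents this.

\begin{Lemma}
\label{Wlow}
On the line $\Re\zeta=-\eta$ we have $|W(\zeta)|\ge\omega(|\zeta|)/2$.
\end{Lemma}

\begin{proof}
Write $\omega(\theta)=\sum_{j=0}^Mc_j\theta^{-2j-2}$. By \eqref{P}, $c_{M-j}/c_M\le(\sum_{x\in N}x^2)^j\le M^{3j}$. If $|\zeta|\le M^{-3/2}/2$, then the moduli of the terms with $j<M$ add up to at most one third of the modulus of the term with $j=M$, and the claim follows. Otherwise, the angle between $\zeta$ and the imaginary axis is at most $\pi\eta M^{3/2}$. Then every term of $W(\zeta)$ has argument at most $(2M+2)\pi\eta M^{3/2}\le\pi/3$ in absolute value, and the claim follows again.
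\end{proof}

For $x\in N$, let $P_x$, $\omega_x$, $W_x$ be the functions \eqref{P} associated with $\eps=1$ and the set $(N\setminus\{x\})\cup\{0\}$.

\begin{Lemma}
\label{Pest}
For $x\in N$ and $0<u<x$ we have $|P(x-u)|\le M^Ce^{-u^2/(4M)}|P_x(x)|$.
\end{Lemma}

\begin{proof}
The zeros of $P$ are real, so $|P(x-u)|\le|P(x-u+i)|$. Since they are separated, we also have
\begin{equation*}
\frac{|P(x+i)|}{|P_x(x)|}=\frac{|x+i|\,|2x+i|}{x^3}\prod_{y\in\pm(N\setminus\{x\})}\Bigl(1+\frac1{(x-y)^2}\Bigr)^{1/2}\le C.
\end{equation*}
It remains to compare $|P(\nu+i)|$ at $\nu=x-u$ and $\nu=x$. For $0\le\nu\le M$, the total variation of $y\mapsto\log|\nu+i-y|$ on $[-M,M]$ is at most $C\log M$. Comparing the sum over each progression with an integral, we get
\begin{equation*}
\log|P(\nu+i)|=\sum_\alpha\phi_{n_\alpha}(\nu)+O(\log M),\qquad
\phi_n(\nu):=\int_{-n}^n\log|\nu+i-y|\,dy.
\end{equation*}
For $\nu\ge0$,
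\begin{equation*}
\phi_n'(\nu)=\frac12\log\Bigl(1+\frac{4n\nu}{(n-\nu)^2+1}\Bigr)\ge0.
\end{equation*}
Let $n$ be the largest of the $n_\alpha$, so that $x\le n\le M$. For $0\le\nu\le n$ we have $\phi_n'(\nu)\ge\frac12\log(1+2\nu/n)\ge\nu/(2n)$. Hence $\phi_n(x)-\phi_n(x-u)\ge u^2/(4M)$.
\end{proof}

\begin{Statement}
\label{st4}
For $\delta\ge\eta$ we have $\|G\|_\delta\le M^Ce^{M\delta^2-\sigma\delta}\|G\|_\eta$.
\end{Statement}

\begin{proof}
By \eqref{Fser} and \eqref{Lap}, for $\Re\zeta<0$,
\begin{equation}
\label{Gf}
G(\zeta)=-\int_{\mathbb R} f(s)e^{s\zeta}\,ds,\qquad f(s):=\sum_{\lambda<s}b_\lambda P(s-\lambda).
\end{equation}
The function $f$ is continuous, has polynomial growth, and vanishes for large negative~$s$. The same representation holds for $FW_x$, with a function $f_x$ built from~$P_x$. By the choice of~$N$, we have $f_x(\sigma)=b_{\sigma-x}P_x(x)$.

For $\theta>0$, the integral in \eqref{P} shows that $\omega_x\le\omega$ and
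\begin{equation*}
\omega_x\le x^{-2}\omega''\le x^{-2}(2M+3)^2\theta^{-2}\omega.
\end{equation*}
Also $|W_x(\zeta)|\le\omega_x(|\zeta|)$. So Lemma~\ref{Wlow} gives
\begin{equation*}
|F(\zeta)W_x(\zeta)|\le\frac{M^C\|G\|_\eta}{1+|\zeta|^2},\qquad\Re\zeta=-\eta.
\end{equation*}
Applying Fourier inversion on this line and using $\sigma\eta\le1$, we obtain
\begin{equation*}
|b_{\sigma-x}P_x(x)|\le M^C\|G\|_\eta.
\end{equation*}
Together with Lemma~\ref{Pest}, this yields, for $u>0$,
\begin{equation*}
|f(\sigma-u)|\le\sum_{x\in N,\ x>u}|b_{\sigma-x}|\,|P(x-u)|\le M^Ce^{-u^2/(4M)}\|G\|_\eta.
\end{equation*}

Write $G=G_-+G_+$, where the two terms correspond to $s<\sigma$ and $s>\sigma$ in~\eqref{Gf}. Since $\int_0^\infty e^{u\delta-u^2/(4M)}\,du\le2\sqrt{\pi M}\,e^{M\delta^2}$, the term $G_-$ satisfies the required estimate for every $\delta\ge\eta$. In particular, $\|G_+\|_\eta\le M^C\|G\|_\eta$. The function $e^{-\sigma\zeta}G_+(\zeta)$ is bounded in the half-plane $\Re\zeta\le-\eta$. By the Phragm\'en--Lindel\"of principle, $\|G_+\|_\delta\le M^Ce^{-\sigma\delta}\|G\|_\eta$.
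\end{proof}

\begin{Statement}
\label{st5}
For $\eta\le\delta\le1/2$ we have $\|G\|_\eta\le(2/\eta)^{2k}\|G\|_\delta$.
\end{Statement}

\begin{proof}
For $0<a<1$ put $F^{(a)}:=\sum_la^lF_l$. By \eqref{prod}, this function has no zeros on the imaginary axis. The symmetric function $\sum_j\Arg(1-a\varphi_j)$ of the roots is a continuous branch of its argument there, and is bounded by $k\pi/2$ in absolute value. Let $g_a$ be the holomorphic function in the left half-plane whose imaginary part is the Poisson integral of this argument, normalized by $\Re g_a(-1)=0$.

The function $g_a$ maps into the strip $|\Im w|<k\pi/2$. By the Schwarz--Pick lemma, $|g_a'(\zeta)|\le k/|\Re\zeta|$. Integrating along hyperbolic geodesics, we obtain
\begin{equation}
\label{g}
\bigl|e^{g_a(\zeta')-g_a(\zeta)}\bigr|\le\Bigl(2+\frac{|\zeta-\zeta'|^2}{\Re\zeta\,\Re\zeta'}\Bigr)^k.
\end{equation}
By the reflection principle, $H_a:=F^{(a)}e^{-g_a}$ extends to an entire function which is real on the imaginary axis. Taking $\zeta'=-1$ in \eqref{g}, we see that
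\begin{equation*}
|H_a(\zeta)|\le K(1+|\zeta|^2)^k|\Re\zeta|^{-k},\qquad|\Re\zeta|\le2.
\end{equation*}
Here and below, $K$ denotes constants which may depend on the scheme but not on~$a$. The function $|H_a|^{1/(2k)}$ is subharmonic, and $|\Re\zeta|^{-1/2}$ is locally integrable. Averaging over unit discs therefore gives $|H_a(\zeta)|\le K(1+|\zeta|^2)^k$ for $|\Re\zeta|\le1$.

By Montel's theorem, along some sequence $a\to1$ the functions $g_a$ converge to a function $g$ satisfying \eqref{g}, and the functions $H_a$ converge to a holomorphic function $H$ in the strip $|\Re\zeta|<1$. We have $H=Fe^{-g}$ in the left half of the strip, and $|H(-\myo\zeta)|=|H(\zeta)|$. By \eqref{g}, $|H(-t)|\le Kt^{p+1-k}$ for small $t>0$. In view of \eqref{M}, the product $HW$ is holomorphic at the origin. Its modulus is also symmetric about the imaginary axis.

Fix $\zeta'=-\eta+i\theta'$. For $\zeta=\pm\delta+i\theta$, inequality \eqref{g} and the symmetry give
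\begin{equation*}
|H(\zeta)W(\zeta)|\le\|G\|_\delta\,|e^{-g(\zeta')}|\,\bigl(3\eta^{-2}(1+(\theta-\theta')^2)\bigr)^k.
\end{equation*}
In the strip $|\Re\zeta|\le1/2$ we have $|1-(\zeta-i\theta')^2|\ge\frac34\bigl(1+(\Im\zeta-\theta')^2\bigr)$. So the function
\begin{equation*}
\frac{H(\zeta)W(\zeta)}{(1-(\zeta-i\theta')^2)^k}
\end{equation*}
is holomorphic and bounded in the strip $|\Re\zeta|\le\delta$. On the boundary of this strip its modulus is at most $(4\eta^{-2})^k\|G\|_\delta|e^{-g(\zeta')}|$. By the Phragm\'en--Lindel\"of principle, the same bound holds at~$\zeta'$, where the denominator has modulus at most~$1$. Thus $|G(\zeta')|\le(4\eta^{-2})^k\|G\|_\delta$.
\end{proof}

Take $\delta=\sigma/(2M)$, which lies in $[\eta,1/2]$ by~\eqref{M}. Statements~\ref{st4} and~\ref{st5} give $e^{\sigma^2/(4M)}\le M^C$, that is,
\begin{equation*}
\sigma^2\le CM\log M,\qquad M\le R+(k+1)\sigma.
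\end{equation*}
If $\sigma\ge R$, then $\sigma\le C$. If $\sigma<R$, then $\sigma\le C\sqrt{R\log R}$. Since $p\le2R+2(k+1)\sigma+3(k+1)$, Theorem~\ref{t2} is proved.

\section{The simple root condition and the number of levels}
\label{s6}

Condition (S) enters the proof of Theorem~\ref{t1} only through the inequality $\varphi\ne1$. The following example shows that it cannot be omitted.

\begin{Example}
Let $1/2<\mu<1$ and $a:=-(1-\mu)^2/\mu^2\in(-1,0)$. Consider
\begin{equation*}
\Phi(z,w)=(1+az)w^2-2(1+a)zw+z(a+z),
\end{equation*}
so that $r_0=0$, $r_1=r_2=-1$ and $R=1$. This scheme satisfies {\rm(N)} and {\rm(V)} and has order at least~$3$.
\end{Example}

\begin{proof}
Condition (N) holds because $|a|<1$. For $|z|=1$, the substitution $w=zx$ turns the equation $\Phi=0$ into
\begin{equation*}
(1+az)x^2-2(1+a)x+\myo{(1+az)}=0.
\end{equation*}
Both roots have modulus one, since $0<1+a\le|1+az|$. Finally,
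\begin{equation*}
E(\zeta)=2e^{(1-\mu)\zeta}\bigl(\cosh(1-\mu)\zeta+a\cosh\mu\zeta-1-a\bigr)=O(\zeta^4).
\qedhere
\end{equation*}
\end{proof}

Here $\Phi(1,w)=(1+a)(w-1)^2$, so (S) fails.

The bound in Theorem~\ref{t1} is attained by a scheme which uses all three levels.

\begin{Example}
The leapfrog scheme $\Phi=w^2-\mu(z-z^{-1})w-1$ is stable for $0<\mu<1$. It has $S=1$ and $p=2$.
\end{Example}

Equality also occurs for every value of $R\ge1$. The explicit two-level scheme given by Lagrange interpolation, with $R$ points on one side of the characteristic and $R+1$ on the other, is stable and has order $2R$ (see \cite{St,IS}). Adding empty rows, we see that the factor $2$ in Theorem~\ref{t2} cannot be decreased for any~$k$.

Finally, let us indicate why our proof of the exact inequality stops at three levels. Proposition~\ref{trace} holds for every~$k$, and it pairs $\Phi$ with a dual form of degree~$k$. To apply Grace's theorem, one needs all roots of the dual form to lie on the unit circle or on one side of it. Near $z=1$ the sheet $n=0$ dominates, so the dual form is a small perturbation of a $k$th power. For $k=2$ the double root can split along the circle, and Lemma~\ref{QQ} shows that it does. For $k\ge3$ a general perturbation splits the multiple root in $k$ equally spaced directions, and roots appear on both sides of the circle. Whether the error term in Theorem~\ref{t2} can be removed for stable schemes with $k\ge3$ remains open.

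\begin{thebibliography}{99}

\bibitem{dBF}
C.~de Boor and G.~J.~Fix, Spline approximation by quasiinterpolants, \textit{J. Approx. Theory} \textbf{8} (1973), 19--45.

\bibitem{CFL}
R.~Courant, K.~Friedrichs and H.~Lewy, \"Uber die partiellen Differenzengleichungen der mathematischen Physik, \textit{Math. Ann.} \textbf{100} (1928), 32--74.

\bibitem{Gr}
J.~H.~Grace, The zeros of a polynomial, \textit{Proc. Cambridge Philos. Soc.} \textbf{11} (1902), 352--357.

\bibitem{IN}
A.~Iserles and S.~P.~N\o rsett, \textit{Order Stars}, Chapman \& Hall, London, 1991.

\bibitem{IS}
A.~Iserles and G.~Strang, The optimal accuracy of difference schemes, \textit{Trans. Amer. Math. Soc.} \textbf{277} (1983), 779--803.

\bibitem{JRS}
R.~Jeltsch, R.~A.~Renaut and J.~H.~Smit, An accuracy barrier for stable three-time-level difference schemes for hyperbolic equations, \textit{IMA J. Numer. Anal.} \textbf{18} (1998), 445--484.

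\bibitem{JS}
R.~Jeltsch and J.~H.~Smit, Accuracy barriers of difference schemes for hyperbolic equations, \textit{SIAM J. Numer. Anal.} \textbf{24} (1987), 1--11.

\bibitem{Ko}
A.~V.~Komlov, The polynomial Hermite--Pad\'e $m$-system for meromorphic functions on a compact Riemann surface, \textit{Sb. Math.} \textbf{212} (2021), 1694--1729.

\bibitem{Ma}
K.~Mahler, Perfect systems, \textit{Compositio Math.} \textbf{19} (1968), 95--166.

\bibitem{Nut}
J.~Nuttall, Asymptotics of diagonal Hermite--Pad\'e polynomials, \textit{J. Approx. Theory} \textbf{42} (1984), 299--386.

\bibitem{St}
G.~Strang, Trigonometric polynomials and difference methods of maximum accuracy, \textit{J. Math. and Phys.} \textbf{41} (1962), 147--154.

\bibitem{SI}
G.~Strang and A.~Iserles, Barriers to stability, \textit{SIAM J. Numer. Anal.} \textbf{20} (1983), 1251--1257.

\bibitem{WHN}
G.~Wanner, E.~Hairer and S.~P.~N\o rsett, Order stars and stability theorems, \textit{BIT} \textbf{18} (1978), 475--489.

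\end{thebibliography}

\end{document}
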